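# Exact complex analytic dynamics in a non-autonomous, nonlinear ring system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a ring cavity with four quadratic crystals and two finite pumps in which the ratio of two wave amplitudes obeys the map $z\mapsto z^2+c$ exactly, however strongly the waves are depleted. For explicit parameter values, the ring seeded in one mode keeps shining if and only if $c$ belongs to the Mandelbrot set. A similar ring realizes any rational map. We also prove that a single amplitude can never obey such a map exactly in a ring of this type, and that our frequency doubler is essentially the only one that works.

---

An orbit of the complex quadratic map

$$z_{n+1}=z_n^2+c \tag{1}$$

either stays bounded or tends to infinity. The starting points of the bounded orbits form the filled Julia set $\mathcal K_c$, and the parameters with $0\in\mathcal K_c$ form the Mandelbrot set $\mathcal M$. The set $\mathcal M$ lies in the disk $|c|\le2$, and for such $c$ the set $\mathcal K_c$ lies in the disk $|z|\le2$ [1,2]. The fine structure of these sets depends on the Cauchy–Riemann conditions and changes when they are perturbed [3].

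Several classical systems with such dynamics have been proposed [4–7]. They either assume ideal multipliers or reduce to (1) only approximately. Our starting point is the Ikeda-type [8] ring of Isaeva, Kuznetsov and Obichev [7], which contains two crystals described by

$$i\partial_xA=\alpha A^*B,\qquad i\partial_xB=\beta A^2 . \tag{2}$$

Its round-trip map is approximately quadratic. Those authors found numerically that the Mandelbrot-like set is distorted, and the two leading Lyapunov exponents split, as the back-action of the generated waves grows.

Exact realizations are known in post-selected quantum protocols [9–12]. In particular, Gilyén, Kiss and Jex [11] obtain every rational map. They encode $z$ in a ratio of amplitudes, form a tensor power of the state, and apply a linear operation. We borrow this encoding from them. Their protocols are probabilistic and consume a number of copies that grows exponentially with the number of iterations.

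Here we obtain exact dynamics from energy-conserving classical wave equations, deterministically and at constant pump power. We keep the back-action in full, and arrange that it multiplies all components of a wave by the same factor. This factor cancels in the ratio. The level of description is that of [7]: stationary slow amplitudes, synchronism, and ideal filters. Amplitudes are normalized so that their squared moduli are photon fluxes. We write $|a|$ for the Euclidean norm and $\hat a=a/|a|$.

Consider the following ring, where each wave is shown with its frequency:

$$\underset{\omega}{a}\xrightarrow{\text{doubler}}\underset{2\omega}{b}\xrightarrow{\text{coupler}}\underset{2\omega}{v}\xrightarrow[\text{pump }3\omega]{\text{amplifier 1}}\underset{2\omega,\ \omega}{(s,\ q)}\xrightarrow{\text{mixer}}\underset{3\omega}{W}\xrightarrow[\text{pump }4\omega]{\text{amplifier 2}}\underset{\omega}{a'} .$$

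The circulating wave $a=(a_1,a_2)$ has two modes, for example two beams. The dynamical variable is

$$z=2a_1/a_2 .$$

A prime denotes the value after one round trip, and $a'=\Phi(a)$ is the Poincaré map. The four crystals have lengths $R_1,\dots,R_4$, both pumps have amplitude $D>0$, and we put $t=|a|/D$. After each crystal, filters remove the waves that are not used further.

In each crystal we reduce the multimode equations to the classical scalar ones [13]. A related reduction for vortex beams appears in [14]. Each reduction is checked by substitution, and by uniqueness it gives the solution of the full system.

The signal first enters the *doubler*. Here three second-harmonic waves $b=(b_1,b_2,b_3)$ grow from zero:

$$\begin{aligned}
i\partial_xa_1&=\beta\,(2a_1^*b_1+\sqrt2\,a_2^*b_2),\\
i\partial_xa_2&=\beta\,(\sqrt2\,a_1^*b_2+2a_2^*b_3),\\
i\partial_xb&=\beta\,Q_0(a),\qquad Q_0(a)=(a_1^2,\ \sqrt2\,a_1a_2,\ a_2^2).
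\end{aligned}\tag{3}$$

These equations conserve $|a|^2+2|b|^2$. Let $\hat a$ be the input direction. The substitution $a=A(x)\hat a$, $b=B(x)Q_0(\hat a)$ turns (3) into (2) with $\alpha=2\beta$. Its solution is

$$A=Dt\,\operatorname{sech}(\sqrt2\beta Dtx),\qquad B=-\frac{iDt}{\sqrt2}\tanh(\sqrt2\beta Dtx).$$

At the exit, therefore,

$$b=-\frac{iD}{\sqrt2}H(t)\,Q_0(\hat a),\qquad H(t)=t\tanh\kappa t,\qquad \kappa=\sqrt2\beta R_1D. \tag{4}$$

Next, a linear *coupler* forms $v=\mu\,(2b_1+\tfrac c2b_3,\ b_3)$. It is passive for small $\mu>0$, and it is the only element that depends on $c$. By (4),

$$v=-\frac{i\mu D}{\sqrt2}H(t)\,P_c(\hat a),\qquad P_c(a)=\Big(2a_1^2+\frac c2a_2^2,\ a_2^2\Big)=a_2^2\Big(\frac{z^2+c}{2},\ 1\Big). \tag{5}$$

The wave $b_2$ is discarded. Its only role is to make $a_1$ and $a_2$ deplete at the same rate.

The wave $v$ then enters a parametric *amplifier*. A vector signal $s$ and a vector idler $q$ share one scalar pump $p$:

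$$i\partial_xs=\gamma p\,q^*,\qquad i\partial_xq=\gamma p\,s^*,\qquad i\partial_xp=\gamma\sum_j s_jq_j . \tag{6}$$

Let $s(0)=D\epsilon e$ with $|e|=1$ and $\epsilon>0$, and let $q(0)=0$, $p(0)=D$. The solution is

$$s=D\sqrt{\epsilon^2+\sin^2\psi}\;e,\qquad q=-iD\sin\psi\;e^*,\qquad p=D\cos\psi, \tag{7}$$

where $\partial_x\psi=\gamma D\sqrt{\epsilon^2+\sin^2\psi}$ and $\psi(0)=0$.

The third crystal is a sum-frequency *mixer*. For later use we write it for vectors $g,h$ of any dimensions and a matrix $W$:

$$i\partial_xg=\gamma Wh^*,\qquad i\partial_xh=\gamma W^{T}g^*,\qquad i\partial_xW=\gamma\,gh^{T},\qquad W(0)=0. \tag{8}$$

Its solution is $g=g_r\hat g$, $h=h_r\hat h$, $W=-iw\,\hat g\hat h^T$. Here $\hat g,\hat h$ are the input directions, and the real scalars satisfy

$$\partial_xg_r=-\gamma wh_r,\qquad \partial_xh_r=-\gamma wg_r,\qquad \partial_xw=\gamma g_rh_r . \tag{9}$$

In our ring, $g(0)$ is the idler of amplifier 1 and $h(0)$ is the second component of its signal. So $W$ has two components.

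Finally, $W$ enters amplifier 2 as its signal. The idler of this amplifier has frequency $\omega$. After a fixed phase shift by the factor $-i$ it becomes $a'$, and the circle is complete.

**Theorem 1.** *Put $E(z)=(z/2,\,1)/\sqrt{1+|z|^2/4}$. For all lengths, coupling constants and pump amplitudes, every $c\in\mathbb C$, and every input with $a_2\ne0$,*

$$\Phi(a)=D\,t'\,E(z^2+c), \tag{10}$$

*where the real number $t'$ depends only on $t$ and $z$. Thus the ratio $z$ obeys (1) exactly as long as there is light in the ring.*

*Proof.* Write $z'=z^2+c$. By (5), $\hat v=e^{i\phi}E(z')$ for some phase $\phi$, and $|v|$ depends only on $t$ and $z$.

By (7), the idler of amplifier 1 is a real multiple of $-ie^{-i\phi}E(z')^*$. The second component of its signal is a positive multiple of $e^{i\phi}$. In the mixer the phase $\phi$ cancels, so $W$ is a real multiple of $E(z')^*$.

By (7) again, the idler of amplifier 2 is a real multiple of $iE(z')$. None of these real factors depends on $\phi$. ∎

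The same substitutions work with complex scalar amplitudes if we add losses, phase mismatch or longitudinal inhomogeneity, provided these are the same for all modes of each wave. The factor $t'$ then becomes complex, but $z$ still obeys (1). Fluctuations of the pumps do not affect $z$ either.

Theorem 1 does not yet say that the ring sustains itself. For this we need bounds on the scalar amplitudes. For an amplifier of length $R$, put

$$\Gamma=\gamma RD,\qquad S=\sinh\Gamma,\qquad u=\frac{\epsilon S}{2},\qquad \ell(T)=\frac{2T}{1+T^2}.$$

We shall use that, for $T_0<1$ and $T_0\le T\le1/T_0$,

$$\ell(T_0)\le\ell(T)\le1,\qquad \Big|\frac{d\ln\ell}{d\ln T}\Big|=\frac{|1-T^2|}{1+T^2}\le\frac{1-T_0^2}{1+T_0^2}. \tag{11}$$

**Lemma 1.** *Let $U>0$, and suppose that*

$$\delta:=\frac{2\Gamma U^2(1+4U^2)}{S^2}\Big(1+\frac{1+4U^2}{S}\Big)\le1 .$$

*Then for $0<u\le U$ the output idler amplitude is $D\ell(T)$, where $T=T(u)$ satisfies*

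$$u\le T\le e^{\delta/2}u,\qquad 1\le\frac{d\ln T}{d\ln u}\le1+\delta .$$

*Proof.* As long as $\psi(R)<\pi$, put $T=\tan(\psi(R)/2)$, so that $\sin\psi(R)=\ell(T)$. Linearizing (6) in the signal shows that $T/u\to1$ as $u\to0$. The substitution $\tau=\tan(\psi/2)$ in the equation for $\psi$ gives

$$\frac\Gamma2=\int_0^T\frac{d\tau}{\Delta(\tau)},\qquad \Delta(\tau)=\sqrt{\epsilon^2(1+\tau^2)^2+4\tau^2}.$$

Differentiate this with respect to $\ln\epsilon$, and use $\frac{d}{d\tau}(\tau/\Delta)=\epsilon^2(1-\tau^4)/\Delta^3$:

$$\frac{d\ln T}{d\ln u}=\frac{\Delta(T)}{T}\int_0^T\frac{\epsilon^2(1+\tau^2)^2}{\Delta^3}\,d\tau=1+\frac{\Delta(T)}{T}\int_0^T\frac{2\epsilon^2\tau^2(1+\tau^2)}{\Delta^3}\,d\tau .$$

The derivative is at least 1, so $T\ge u$. Hence $\Delta(T)/T\le2+2(1+T^2)/S$. Since $\Delta\ge2\tau$, the last integral is at most

$$\frac{\epsilon^2(1+T^2)\Gamma}{4}=\frac{\Gamma u^2(1+T^2)}{S^2}.$$

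So the derivative is at most $1+\delta u^2/U^2$ as long as $T\le2U$. Integrating from $u=0$ gives $T\le e^{\delta/2}u<2U$. By continuity, these estimates hold on the whole interval $(0,U]$. ∎

**Lemma 2.** *Let $g_0,h_0>0$ be the input amplitudes of a mixer of length $R$, and suppose that $\sigma:=\gamma R\max(g_0,h_0)<1$. Then the output amplitude $w$ satisfies*

$$(1-\sigma^2)\,\gamma Rg_0h_0\le w\le\gamma Rg_0h_0,\qquad 0\le\frac{\partial\ln w}{\partial\ln g_0},\ \frac{\partial\ln w}{\partial\ln h_0}\le1 .$$

*Proof.* By (9), $g_r^2=g_0^2-w^2$ and $h_r^2=h_0^2-w^2$. Hence $|w(x)|\le\gamma xg_0h_0$. It follows that $g_r\ge g_0\sqrt{1-\sigma^2}$ and $h_r\ge h_0\sqrt{1-\sigma^2}$, which gives the lower bound on $w$.

Now differentiate the identity $\gamma R=\int_0^w[(g_0^2-\zeta^2)(h_0^2-\zeta^2)]^{-1/2}d\zeta$:

$$0\le\frac{\partial w}{\partial\ln g_0}=\sqrt{g_0^2-w^2}\int_0^w\sqrt{\frac{h_0^2-w^2}{h_0^2-\zeta^2}}\;\frac{g_0^2\,d\zeta}{(g_0^2-\zeta^2)^{3/2}}\le w .$$

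In the last step we replace the square root under the integral by 1. The case of $h_0$ is symmetric. ∎

We now fix the operating regime. Both amplifiers have the same $\Gamma$, and $\gamma_3$ denotes the coupling constant of the mixer. We require

$$\kappa\ge3,\qquad \Gamma\ge6,\qquad \mu=\frac{2\sqrt2}{S},\qquad \gamma_3R_3D=\frac3S . \tag{12}$$

These settings do not depend on $c$. The coupler is passive for $|c|\le2$, because its norm is at most $\sqrt6\,\mu<1$.

**Theorem 2.** *Assume (12) and $|c|\le2$. Seed the ring with a wave such that $a_2\ne0$ and $3/4\le t_0\le1$. Then $t_n>0$ and (1) holds for all $n$. Moreover:*

*(a) If $z_0\in\mathcal K_c$, then $0.86\le t_n\le1$ for all $n\ge1$.*

*(b) If $z_0\notin\mathcal K_c$, then $t_n\to0$. In fact $t_n\le7/|z_n|$ for $n\ge1$.*

*(c) If $z\in\mathcal K_c$ and $3/4\le t\le1$, then $|\partial\ln t'/\partial\ln t|<0.8$.*

*In particular, a ring seeded in the second mode alone keeps shining if and only if $c\in\mathcal M$.*

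*Proof.* We have $S>201$. Lemma 1 with $U=2$ gives $\delta<0.03$ and $e^{\delta/2}<1.016$.

Put $\eta=|P_c(\hat a)|$ and $\xi=|\hat a_2|^2$. Then $\eta^2\le(2-\xi)^2+\xi^2\le4$. If $\xi\le2/3$, then $\eta^2\ge(2-3\xi)^2+\xi^2\ge2/5$. If $\xi\ge2/3$, then $\eta^2\ge4/9$. Thus $0.63<\eta\le2$.

First let $0<t\le1$, with any finite $z$. By (5) and (12), the input of amplifier 1 has

$$u_1=\eta H(t)\in(0,2],\qquad \epsilon_1=2u_1/S<0.02 .$$

Its output idler and signal have amplitudes $Dy$ and $D\tilde y$, where

$$y=\ell(T(u_1))\in(0,1],\qquad \tilde y=\sqrt{y^2+\epsilon_1^2}<1.001 .$$

The mixer receives $g_0=Dy$ and $h_0=D\tilde y\chi$, where $\chi=(1+|z'|^2/4)^{-1/2}$. Here $\sigma<0.015$. By Lemma 2, the input $u_2=Sw/(2D)$ of amplifier 2 satisfies

$$0.999\cdot\tfrac32\,y\tilde y\chi\le u_2\le\tfrac32\,y\tilde y\chi<1.51\,\chi . \tag{13}$$

Therefore $t'=\ell(T(u_2))\in(0,1]$, and by induction $0<t_n\le1$ for all $n$. Also $t'\le2T(u_2)<3.1\,\chi\le7/|z'|$. This proves (b).

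Now let $3/4\le t\le1$ and $z\in\mathcal K_c$. Then $|z'|\le2$, so $\chi\ge1/\sqrt2$. We estimate the elements in turn.

- *Doubler.* We have $H(t)\ge\frac34\tanh\frac94>0.73$ and $0<d\ln H/d\ln t=1+2\kappa t/\sinh2\kappa t<1.11$.
- *Amplifier 1.* We have $0.45\le T(u_1)\le2.04$. By (11) and Lemma 1, $y\ge0.74$ and $|d\ln y/d\ln u_1|\le0.67\cdot1.03<0.691$. Consequently $|d\ln\tilde y/d\ln u_1|\le0.691+\epsilon_1^2/y^2<0.692$.
- *Mixer.* By (13), $u_2\ge0.999\cdot1.5\cdot0.74^2/\sqrt2>0.58$. By Lemma 2, at fixed $z$ we have $|d\ln u_2/d\ln u_1|<1.39$.
- *Amplifier 2.* We have $0.58\le T(u_2)\le1.54$. By (11) and Lemma 1, $t'>0.86$ and $|d\ln t'/d\ln u_2|\le0.5\cdot1.03$.

Since $\mathcal K_c$ is invariant, (a) follows by induction. The chain rule gives (c), because $1.11\cdot1.39\cdot0.515<0.8$. ∎

So the chart of the plane $c$, divided into "lit" and "dark" points, is the Mandelbrot set itself. The corresponding chart of initial ratios is the filled Julia set.

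The same elements realize much more general maps. Let $P:\mathbb C^N\to\mathbb C^N$, $N\ge2$, be a homogeneous polynomial map of degree $d\ge2$ that vanishes only at the origin. It defines a holomorphic map of the projective space $\mathbb{CP}^{N-1}$. For $N=2$ these are exactly the rational maps of degree $d$ of the Riemann sphere.

**Theorem 3.** *For every such $P$ there is a ring of $d-1$ mixers (8), two amplifiers (6) and passive linear elements, and a number $t_-\in(0,1)$, with the following properties. The shell $t_-\le|a|/D\le1$ is mapped into itself. On this shell,*

$$\Phi(a)=D\,t'\,\frac{P(a)}{|P(a)|},\qquad \sup\Big|\frac{\partial\ln t'}{\partial\ln t}\Big|<1 .$$

*Thus the direction of $a$ follows the given map exactly, and the ring keeps shining on every orbit.*

*Proof.* Scale $P$ so that $\eta=|P(\hat a)|$ lies in $[1,m]$ for some $m$, and put $t_-=1/(2m)$. Split $a$ into $d$ equal beams. Mix the first two, mix the result with the third, and so on. By (8), up to a constant phase, the wave of frequency $j\omega$ is

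$$\frac D{\sqrt d}\,H_j(t)\,\hat a^{\otimes j},\qquad H_1(t)=t,\qquad H_j(t)=\mathcal W_j\big(H_{j-1}(t),t\big).$$

Here $\mathcal W_j$ is the smooth output function of (9) in rescaled units. Solving (9) with equal inputs gives $\mathcal W_j(t,t)=t\tanh\kappa_jt$, where $\kappa_j$ is proportional to the length of the mixer.

We claim that $H_j$ can be made arbitrarily close to the identity in $C^1[t_-,1]$. First take $\kappa_j$ so large that $t\tanh\kappa_jt$ is close to the identity. This fixes $\mathcal W_j$. Then, by induction, make $H_{j-1}$ so close to the identity that $H_j$ is close to $\mathcal W_j(t,t)$. This proves the claim.

Choose a linear map $L$ with $La^{\otimes d}=P(a)$. After the mixers, place the following elements:

1. the coupler $(2\sqrt d/S)L$;
2. an amplifier pumped at $(d+1)\omega$, whose idler is kept;
3. an attenuator with amplitude factor $2/S$;
4. an amplifier pumped at $2\omega$, whose idler is kept.

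The linear elements are passive for large $\Gamma$. By (7) the direction is conjugated twice. So, after a constant phase shift, $\Phi$ has the stated form with

$$t'=\ell\circ T\circ\ell\circ T\,\big(\eta H_d(t)\big)\le1 .$$

Apply Lemma 1 with $U=2m$. As $\Gamma\to\infty$ and $H_d$ tends to the identity, $t'$ converges in $C^1[t_-,1]$ to $\ell(\ell(\eta t))$, uniformly in $\eta\in[1,m]$. Both $\eta t$ and $\ell(\eta t)$ lie in $[t_-,1/t_-]$. By (11), the limit function is at least $\ell(t_-)>t_-$, and its logarithmic slope is at most $(1-t_-^2)^2/(1+t_-^2)^2<1$ in modulus. These strict inequalities persist near the limit. ∎

In this second ring the common optical phase is multiplied by $d$ on each trip, which affects neither the intensities nor the ratios. This cannot be avoided if the ring is to shine for all directions. Indeed, on a sphere $|a|=\mathrm{const}$ we then have $\Phi=\rho P$ with a continuous nonvanishing scalar $\rho$. The sphere is simply connected, so $\rho$ has zero winding number along the loops $e^{i\theta}a$. The first ring locks the phase to the pumps, at the price of going dark as $z\to\infty$.

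Let us now ask whether a simpler design could be exact. The next statement shows that the violation of analyticity seen in [7] cannot be removed by tuning parameters or by adding more elements of the same kind.

**Proposition 1.** *Suppose that the round-trip map $Z'=F(Z)$ of a single complex amplitude is a finite composition of steps of two kinds:*

*(i) real-affine maps of the wave amplitudes, such as filters, couplers, ideal linear amplifiers, and the addition of pumps;*

*(ii) propagation by differential equations with real-analytic right-hand sides, along which some positive definite quadratic form does not increase.*

*If $F$ satisfies the Cauchy–Riemann conditions on a nonempty open set, then $F$ is affine.*

*Proof.* Each step is defined everywhere, is real-analytic, and grows at most linearly. So the same is true of $F$. The real-analytic function $\partial F/\partial Z^*$ vanishes on an open set, and hence everywhere. Thus $F$ is an entire function of linear growth, and it is affine by Liouville's theorem. ∎

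Equations (2) with $\alpha\beta>0$ conserve $|\beta||A|^2+|\alpha||B|^2$, so the proposition covers the ring of [7]. A ratio of amplitudes is subject to no such growth bound, which is why Theorem 1 is possible.

Passing to a ratio is not enough by itself. The general uniform, lossless, synchronous doubler with two fundamental modes and $l$ harmonic modes is

$$i\partial_xa=(dQ_a)^\dagger b,\qquad i\partial_xb=Q(a),\qquad b(0)=0. \tag{14}$$

Here $Q:\mathbb C^2\to\mathbb C^l$ is a homogeneous quadratic map and $dQ_a$ is its Jacobian matrix. The doubler (3) is the case $Q=\beta Q_0$.

**Theorem 4.** *Let the doubler (14), of length $R>0$, be followed by a linear coupler $L:\mathbb C^l\to\mathbb C^2$. Assume that the two components of $P=LQ$ are linearly independent. Suppose that, on a nonempty open set of inputs, the direction of the output $F(a)=Lb(R)$ does not depend on the input intensity. Then $Q=\beta JQ_0$ with $\beta>0$ and an isometry $J:\mathbb C^3\to\mathbb C^l$.*

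*In other words, three harmonic waves are necessary, and the medium is (3) up to a change of basis of the harmonic modes.*

*Proof.* Equations (14) conserve $|a|^2+2|b|^2$, so $F$ is real-analytic on $\mathbb C^2$. Put $X(a)=(dQ_a)^\dagger Q(a)$. Successive approximation gives $a(x)=a-\frac{x^2}{2}X+\dots$, and then

$$F(a)=-iR\Big(P(a)-\frac{R^2}{6}\,dP_aX(a)\Big)+O(|a|^5). \tag{15}$$

By hypothesis, $\det(F(ra),F(a))=0$ for $a$ in an open set and real $r$ near 1. By analyticity this holds for all $a$ and $r$. Dividing by $r^2$ and letting $r\to0$, we obtain $\det(P(a),F(a))=0$.

Now use (15) and Euler's identity $P(a)=\frac12dP_a\,a$:

$$0=\det\big(P(a),\,dP_aX\big)=\tfrac12\det(dP_a)\,\det(a,X).$$

The determinant $\det dP_a$ is not identically zero, because $P_1/P_2$ is not constant. Hence $X=\lambda(a)\,a$ for all $a\neq0$. The factor $\lambda$ is real, since $a^\dagger X=2|Q|^2$.

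The real gradient of $|Q|^2$ is $2X$, so it is radial. Therefore $|Q|^2$ is constant on spheres, that is, $|Q(a)|^2=\beta^2|a|^4=\beta^2|Q_0(a)|^2$ for some $\beta>0$.

Write $Q=\beta JQ_0$ with a linear map $J$. Then $Q_0^\dagger(J^\dagger J-I)Q_0\equiv0$. The nine products $Q_{0,j}^*Q_{0,k}$ are linearly independent, so $J^\dagger J=I$. ∎

The last step is the simplest case of the known rigidity of homogeneous polynomial maps between spheres [15].

In [6,7] the departure from analyticity is measured by the difference of two Lyapunov exponents. For our first ring these exponents can be found exactly. Assume (12) and $|c|\le2$. By Theorem 2, the compact set

$$\mathcal A=\{DtE(z):\ z\in\mathcal K_c,\ 3/4\le t\le1\}$$

is mapped into itself.

**Corollary.** *For every ergodic invariant probability measure $\nu$ of $\Phi$ on $\mathcal A$, the four Lyapunov exponents are, not necessarily in decreasing order,*

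$$\Lambda_1=\Lambda_2=\int\ln|2z|\,d\nu,\qquad \Lambda_3\le\ln0.8,\qquad \Lambda_4=-\infty .$$

*Every cycle of (1) corresponds to exactly one cycle of the full field in $\mathcal A$, with the same period. If the cycle of (1) is attracting, so is the cycle of the field.*

*Proof.* Use the coordinates $(z,\ln t,\theta)$ defined by $a=Dte^{i\theta}E(z)$. By (10), the map is

$$z'=z^2+c,\qquad t'=t'(z,t),\qquad \theta'=0 .$$

Its Jacobian is block triangular and bounded on $\mathcal A$. The diagonal blocks are multiplication by the complex number $2z$, the real number $\partial\ln t'/\partial\ln t$, and zero. The Lyapunov spectrum of a bounded block triangular cocycle is the union of the spectra of its diagonal blocks. With Theorem 2(c), this gives the exponents.

Over a cycle of (1) with period $k$ and multiplier $\lambda$, the return map for $\ln t$ is a contraction of the interval $[\ln\frac34,0]$. It therefore has exactly one periodic point, which is fixed. The multipliers of the resulting cycle of $\Phi$ are $\lambda$, $\lambda^*$, a real number of modulus less than $0.8^k$, and $0$. ∎

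Thus every leaf of the Mandelbrot "cactus" is a domain of stable periodic oscillation of the ring. The two exponents of the complex variable coincide on the whole of $\mathcal M$.

These results concern the coupled-wave model, and no device has been built. Exactness requires finitely many equalities between coupling constants, in particular the proportion $1:\sqrt2:1$ in (3). Aperiodic quasi-phase-matching, which can synchronize several processes in one crystal and adjust their relative strengths [16,17], is a natural way to attempt this. A small error in these equalities changes $\Phi$ near $\mathcal A$ by a proportionally small amount in the $C^1$ norm, so each given attracting cycle survives. We leave open whether a larger network made only of single-mode crystals can give an exactly analytic map for a ratio of amplitudes.
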